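\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\dc}{d_{\rm c}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Zd}{\mZ^d}
\newcommand{\ind}{{\bf 1}}

\title{Long-range oriented percolation below the upper-critical dimension:\\
Breakdown of stable scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\alpha$-stable scaling of paths in critical long-range oriented percolation breaks down in every dimension $d<2\alpha$, for every $\alpha<2$ and without a spread-out assumption: a typical connection of duration $n$ cannot be realized in a tube of radius $o((n\log n)^{1/\alpha})$. We also show that the limit theorem of Chen and Sakai holds for every $p<\pc$ in all dimensions, and that for $\alpha\le2$ its constant is the number of backbone bonds per unit time. For $d=1$ and $\frac12<\alpha\le2$, this constant diverges as $p\uparrow\pc$. The lower bounds come from an entropy inequality which shows that a spatially confined connection must have many parallel strands.
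\end{abstract}

\section{Introduction and the main results}
Let $D$ be a $\Zd$-symmetric probability distribution on $\Zd$ such that, for some $\alpha>0$,
\begin{equation}\label{tail}
D(x)\asymp|x|^{-d-\alpha}\qquad\text{for all large }|x|.
\end{equation}
We declare the bonds $((x,n),(y,n+1))$ of $\Zd\times\mZ_+$ occupied independently, with probability $pD(y-x)$, and use an arrow to denote connection by an occupied oriented path. Put
\[
\varphi_p(x,n)=\mP_p\big((o,0)\to(x,n)\big),\qquad
Z_p(k;n)=\sum_xe^{ik\cdot x}\varphi_p(x,n).
\]
The critical point $\pc\ge1$ is characterized by the fact that $\sum_nZ_p(0;n)$ is finite if and only if $p<\pc$ (see \cite{cs2} and the references there).

Whenever a limit distribution is discussed, we assume as in \cite{cs2} that the Fourier transform of $D$ satisfies, as $k\to0$,
\begin{equation}\label{valpha}
1-\hat D(k)\sim
\begin{cases}v_\alpha|k|^{\alpha\wedge2}&(\alpha\ne2),\\ v_2|k|^2\log\frac1{|k|}&(\alpha=2).\end{cases}
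\end{equation}
We set $k_n=k(v_\alpha n)^{-1/(\alpha\wedge2)}$ if $\alpha\ne2$ and $k_n=k(v_2n\log\sqrt n)^{-1/2}$ if $\alpha=2$, so that $n(1-\hat D(k_n))\to|k|^{\alpha\wedge2}$.

Chen and Sakai \cite{cs1,cs2} treated dimensions $d>\dc\equiv2(\alpha\wedge2)$ and kernels spread out over a large range $L$. They used the lace expansion to prove that $Z_{\pc}(0;n)$ is bounded and that, for all $p\in(0,\pc]$,
\begin{equation}\label{CS}
\lim_{n\to\infty}\frac{Z_p(k_n;n)}{Z_p(0;n)}=e^{-C_p|k|^{\alpha\wedge2}},
\end{equation}
with $C_p=1+O(L^{-d})$. They expected this picture to fail for $d<\dc$. Field theory \cite{hh,jowh} predicts that, slightly below $\dc=2\alpha$, the critical cluster spreads like $n^{1/z}$ with $z\approx\alpha-\frac17(2\alpha-d)$. Rigorous results in low dimensions include hyperscaling inequalities \cite{s02}, box-crossing estimates for the planar nearest-neighbor model \cite{dtt}, and Hutchcroft's theory of unoriented long-range percolation \cite{h22,h25}. None of them shows that the long-range oriented model leaves the stable scale $n^{1/\alpha}$.

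In this paper, $D$ is any kernel satisfying \eqref{tail}; there is no small parameter. Let $Q_\rho=[-\rho,\rho]^d\cap\Zd$, and let $\varphi_p^\rho(x,n)$ be the probability that $(o,0)$ is connected to $(x,n)$ by a path in the tube $Q_\rho\times\mZ_+$. Our main result is the following.

\begin{theorem}\label{thm:tube}
Let $d<2\alpha$. There are $c,C\in(0,\infty)$ such that, for all $n\ge2$ and $\rho\ge1$,
\[
\frac1{Z_{\pc}(0;n)}\sum_x\varphi_{\pc}^\rho(x,n)\le C\bigg(\frac{\rho^\alpha}{n\log n}\bigg)^{\frac d{d+\alpha}}+Cn^{-c}.
\]
\end{theorem}

Thus, for $\alpha<2$ and $d<\dc$, there is no invariance principle on the scale $n^{1/\alpha}$. However one selects an occupied path to a typical endpoint, its maximal displacement divided by $n^{1/\alpha}$ tends to infinity in probability.

The cause is a thickening of the backbone. A \emph{backbone bond} for $(x,n)$ is a bond that lies on some occupied path from $(o,0)$ to $(x,n)$. The mean number of backbone bonds per unit time, for a typical endpoint, is
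\begin{equation}\label{bdef}
b_p(n)=\frac p{nZ_p(0;n)}\sum_{s=0}^{n-1}Z_p(0;s)\,Z_p(0;n-1-s).
\end{equation}
In the setting of \cite{cs1,cs2}, $b_{\pc}(n)$ is bounded.

\begin{theorem}\label{thm:backbone}
Let $d\ge1$, $\alpha>0$ and $\epsilon\in(0,1)$. There are $c,C\in(0,\infty)$ such that, for all $n\ge2$ and $S\subset\Zd$ with $|S|\le n^{2-\epsilon}$,
\begin{equation}\label{spread}
\frac1{Z_{\pc}(0;n)}\sum_{x\in S}\varphi_{\pc}(x,n)\le\frac{C\,b_{\pc}(n)}{\log n}+Cn^{-c}.
\end{equation}
Consequently, $\liminf_nb_{\pc}(n)/\log n>0$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $d=1$ and $\alpha>\frac12$;
\item[\rm(ii)] $d<2(\alpha\wedge2)$ and \eqref{CS} holds at $p=\pc$ with some finite constant.
\end{itemize}
\end{theorem}

Since $Z_{\pc}(0;n)\ge1$, case (ii) says that for $d<\dc$, whatever the value of $\alpha$, the limit \eqref{CS} is incompatible with boundedness of $Z_{\pc}(0;n)$.

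The last theorem removes both hypotheses $d>\dc$ and $L\gg1$ from \eqref{CS} in the subcritical phase, and gives the constant a geometric meaning.

\begin{theorem}\label{thm:sub}
Let $d\ge1$ and $\alpha>0$, and assume \eqref{valpha}.
\begin{itemize}
\item[\rm(i)] For every $p\in(0,\pc)$, \eqref{CS} holds for all $k\in{\mathbb R}^d$ with some $C_p\in(0,\infty)$. The limit $b_p=\lim_nb_p(n)$ exists, and $C_p=b_p$ if $\alpha\le2$.
\item[\rm(ii)] If $d=1$ and $\frac12<\alpha\le2$, then there is a $c>0$ such that $C_p\ge c\log\frac1{\pc-p}$ for all $p<\pc$ sufficiently close to $\pc$.
\end{itemize}
\end{theorem}

We should state what is not achieved. Our bounds are logarithmic, whereas the truth is expected to be a power, and they do not cover $d=\dc$. Theorem~\ref{thm:tube} gives no new scale when $\alpha\ge2$. It also concerns the whole path: we do not prove that the endpoint limit \eqref{CS}, taken by itself, fails at $\pc$.

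Several ingredients have precedents. Bounding a derivative by the fluctuation of the number of occupied bonds in an exploration is due to Newman \cite{n86}; entropy versions appear in \cite{dm,h22b}. Splitting a connection into independent forward and backward clusters underlies \cite{s02}, and the use of long bonds to bound a critical two-point function comes from \cite{h22}. The proof of Theorem~\ref{thm:sub}(i) is an Ornstein--Zernike argument, close to the $R$-positivity results for the subcritical contact process in \cite{aegr,ss}. The new point is Proposition~\ref{prp:key}. It explores only those time layers in which one of the two clusters is small, and so converts spatial confinement into a lower bound on the number of parallel strands.

Section~\ref{s:basic} collects some basic facts. In Section~\ref{s:crit}, we state the key proposition and deduce Theorems~\ref{thm:tube} and \ref{thm:backbone}. The proposition is proved in Section~\ref{s:key}, and Theorem~\ref{thm:sub} in Section~\ref{s:sub}.

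\section{Summary of the basic facts}\label{s:basic}
We drop $p$ from the notation when it is fixed, and abbreviate $Z_n=Z_p(0;n)$ and $J=pD$. Let $\xi_n=\{x:(o,0)\to(x,n)\}$ and $\theta_n=\mP(\xi_n\ne\emptyset)$, and let $m=m_p$ be the radius of convergence of $\sum_nZ_nz^n$. Independence of distinct time layers gives $Z_{s+t}\le Z_sZ_t$ and $\theta_{s+t}\ge\theta_s\theta_t$. Since $\theta_n\le Z_n$, Fekete's lemma yields
\begin{equation}\label{fekete}
\theta_n\le m^{-n}\le Z_n,\qquad Z_n^{1/n}\to m^{-1}.
\end{equation}
It also follows that $Z_{\pc}(0;n)\ge1$ for all $n$, and that $m_p>1$ for $p<\pc$. If we retain each bond of the critical configuration with probability $p/\pc$, a given path of length $n$ survives with probability $(p/\pc)^n$. Hence
\begin{equation}\label{mp}
1<m_p\le\pc/p\qquad(0<p<\pc).
\end{equation}

For each $s$ and $y$, the expected number of backbone bonds for $(x,n)$ that start at time $s$ and have displacement $y$, summed over $x$, is
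\begin{equation}\label{count}
pD(y)\,Z_sZ_{n-1-s}.
\end{equation}
This explains \eqref{bdef}. By \eqref{tail}, for each $a\in(0,\alpha\wedge1)$ we have
\begin{equation}\label{trunc}
\sum_yD(y)\big(1\wedge|y|/R\big)\le C_aR^{-a}\qquad(R\ge1).
\end{equation}
If $(o,0)\to(x,n)$, then $1\wedge|x|/R$ is at most the sum of $1\wedge|y|/R$ over the displacements $y$ of the backbone bonds. Therefore
\begin{equation}\label{far}
\frac1{Z_n}\sum_{|x|>R}\varphi(x,n)\le C_a\,n\,b_p(n)\,R^{-a}.
\end{equation}

\begin{lemma}\label{lmm:kappa}
We have $\kappa\equiv1-\pc\|D\|_\infty>0$.
\end{lemma}

\begin{proof}
Let $x_0$ maximize $D$, choose $x_1\ne x_0$ with $D(x_1)>0$, and take $p=(1-\eta)/\|D\|_\infty$ with $\eta\le\frac12$. The steps $x_0$ and $x_1$ generate an oriented square lattice. Its horizontal bonds are occupied with probability $1-\eta$, and its vertical bonds with probability at least some $c>0$ that does not depend on $\eta$.

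Let $I(a,j)=\{(i,j):aM\le i<(a+1)M\}$. Call $(a,j)$ good if all horizontal bonds leaving $I(a,j)\cup I(a+1,j)$, and at least one vertical bond leaving $I(a+1,j)$, are occupied. If $(a,j)$ is good and $I(a,j)$ is reached, then so are $I(a+1,j)$ and $I(a+1,j+1)$. The good sites are 1-dependent and have density at least $1-2M\eta-(1-c)^M$. By \cite{lss}, they percolate if we take $M$ large and then $\eta$ small. Hence $\pc\le p<\|D\|_\infty^{-1}$.
\end{proof}

Fix an enumeration of the paths from $(o,0)$ to $(x,n)$. On the event $\{(o,0)\to(x,n)\}$, let $\gamma^*$ be the first occupied one.

\begin{lemma}\label{lmm:harris}
Suppose that, for each such path $\gamma$, $F_\gamma$ is an increasing event of the bonds outside $\gamma$. Then
\[
\mP\big((o,0)\to(x,n),\ F_{\gamma^*}\big)\le\varphi(x,n)\sup_\gamma\mP(F_\gamma).
\]
\end{lemma}

\begin{proof}
Given that $\gamma$ is occupied, $\{\gamma^*=\gamma\}$ is a decreasing event of the other bonds. Apply the Harris inequality and sum over $\gamma$.
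\end{proof}

Finally, we need the lace expansion, but only at fixed times. Let $q(x,n)=J(x)\delta_{n,1}$ and $\psi=q*\varphi$, where $*$ is the space-time convolution. By \cite[Section~3.1]{cs1},
\begin{equation}\label{lace}
\varphi=\pi+\pi*q*\varphi,\qquad\pi=\sum_{N\ge0}(-1)^N\pi^{(N)}.
\end{equation}
Bounding each transverse line in \cite[Lemma~4.2]{cs2} by 1, we obtain
\[
0\le\pi^{(0)}-\delta_{(o,0)}\le\psi^2,\qquad0\le\pi^{(N)}\le2^N(\varphi*\psi^{*N})^2\quad(N\ge1).
\]
The last expression vanishes at times $n<N$. The expansion therefore terminates at each fixed time and requires no smallness assumption. Since $\varphi(x,n)\le p^nD^{*n}(x)\le K_n(1+|x|)^{-d-\alpha}$, there are finite constants $K_n'$ such that
\begin{equation}\label{pibd}
|\pi(x,n)|\le K_n'(1+|x|)^{-2d-2\alpha}.
\end{equation}

\section{Proof of Theorems~\ref{thm:tube} and \ref{thm:backbone} subject to a key proposition}\label{s:crit}
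Fix $n\ge1$ and a set $V\subset\Zd$ containing $o$. Using only paths in $V\times\mZ_+$, define for $x\in V$
\[
E_x=\{(o,0)\to(x,n)\},\quad A_s=\{y:(o,0)\to(y,s)\},\quad B_s^x=\{y:(y,s)\to(x,n)\}.
\]
The sets $A_s$ and $B_{s+1}^x$ and the bonds between times $s$ and $s+1$ are independent of each other. Given the two sets, the expected number of occupied bonds joining them is
\[
\Lambda_s^x=\sum_{y\in A_s}\sum_{y'\in B_{s+1}^x}J(y'-y).
\]

\begin{proposition}\label{prp:key}
Let $0<p\le\pc$, $\ell>0$ and $\lambda\ge1$, and let $S\subset V$ be finite. Suppose that $\Phi\equiv\sum_{x\in S}\mP(E_x)>0$, and put
\[
\beta=\frac1n\sum_{s=0}^{n-1}\sum_{x\in S}\mP\Big(E_x\cap\big\{\Lambda_s^x>\ell\ \text{ or }\ |A_s||B_{s+1}^x|>\lambda^2\big\}\Big).
\]
Then
\begin{equation}\label{key}
\Phi\le\beta+2\Big(1+\frac p\kappa\Big)e^{\ell/\kappa}\sqrt{\frac\lambda n\Big(1+\log\frac{|S|}\Phi\Big)}\;\Phi.
\end{equation}
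\end{proposition}

The proof is postponed to Section~\ref{s:key}. In both applications below, $p=\pc$, and we may assume that $n$ is large and that $\Phi\ge Z_n/n$. Then $\Phi\ge1/n$, and since $|S|$ is at most a power of $n$, the logarithm in \eqref{key} is $O(\log n)$.

\begin{proof}[Proof of Theorem~\ref{thm:tube} subject to Proposition~\ref{prp:key}]
We may assume that $\rho$ is an integer and that $\rho^\alpha\le n\log n$. Let $\sigma=1-\frac d{2\alpha}>0$, and choose
\[
V=S=Q_\rho,\qquad\ell=\frac{\kappa\sigma}4\log n,\qquad\lambda^2=\frac{\ell|Q_\rho|}p.
\]
Then $\Phi=\sum_x\varphi^\rho(x,n)$ and $\lambda\le n^{1-\sigma+o(1)}$. The last term in \eqref{key} is at most $n^{-\sigma/4+o(1)}Z_n$. It remains to show that
\begin{equation}\label{goal}
\beta\le C\bigg(\frac{\rho^\alpha}{n\log n}\bigg)^{\frac d{d+\alpha}}Z_n.
\end{equation}

For $x\in\Zd$, let $\tilde B_s^x$ be the set of $y$ such that $(y,s)$ is connected to $(x,n)$ in the tube $(x+Q_{2\rho})\times\mZ_+$. This set has the law of $x+\tilde B_s^o$, and it contains $B_s^x$ when $x\in Q_\rho$. Define
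\[
Y_s=|A_s||\tilde B_{s+1}^o|,\qquad\mu=\frac1n\sum_{s=0}^{n-1}\mE\bigg[1\wedge\frac{Y_s}{\lambda^2}\bigg].
\]
By independence, $|A_s||\tilde B_{s+1}^x|$ has the law of $Y_s$ for every $x$. We bound $\beta$ from above, and $Z_n$ from below, in terms of $\mu$.

\smallskip
(i) First,
\[
\sum_{x\in Q_\rho}\mP\big(|A_s||B_{s+1}^x|>\lambda^2\big)\le|Q_\rho|\,\mP(Y_s>\lambda^2).
\]
Next, for any finite sets $A$ and $B$,
\[
\sum_x\sum_{y\in A}\sum_{y'\in x+B}J(y'-y)=p|A||B|,
\]
so the inner double sum exceeds $\ell$ for at most $p|A||B|/\ell$ values of $x$. Hence
\[
\sum_{x\in Q_\rho}\mP(\Lambda_s^x>\ell)\le\mE\bigg[|Q_\rho|\wedge\frac{pY_s}\ell\bigg]=|Q_\rho|\,\mE\bigg[1\wedge\frac{Y_s}{\lambda^2}\bigg].
\]
Averaging over $s$, we obtain
\begin{equation}\label{betamu}
\beta\le2|Q_\rho|\mu.
\end{equation}

\smallskip
(ii) By \eqref{tail}, there is a $c_0>0$ such that $J(y)\ge c_0r^{-d-\alpha}$ whenever $r$ is large and $r\le\|y\|_\infty\le8r$. Define $r$ by $r^{d+\alpha}=c_0n\lambda^2$. Then $r$ is large, and
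\begin{equation}\label{rrho}
(\rho/r)^{d+\alpha}\le C\rho^\alpha/(n\log n).
\end{equation}
If $r<\rho$, then \eqref{goal} follows from $\beta\le Z_n$. So assume that $r\ge\rho$, and take any $x$ with $4r\le\|x\|_\infty\le5r$.

The boxes $Q_\rho$ and $x+Q_{2\rho}$ are disjoint, and every bond from the first to the second is occupied with probability at least $c_0r^{-d-\alpha}=1/(n\lambda^2)$. Condition on the bonds inside the two tubes. A single occupied bond from $A_s$ to $\tilde B_{s+1}^x$, for any $s$, connects $(o,0)$ to $(x,n)$. Using the concavity of $1-e^{-u}$ and the inequality $1-e^{-u}\ge\frac12(1\wedge u)$, we find that
\[
\varphi(x,n)\ge\mE\bigg[1-\exp\bigg(-\frac1n\sum_{s=0}^{n-1}\frac{|A_s||\tilde B_{s+1}^x|}{\lambda^2}\bigg)\bigg]\ge\frac\mu2.
\]
Summing over these $x$ gives $Z_n\ge cr^d\mu$.

\smallskip
Together with \eqref{betamu} and \eqref{rrho}, this proves \eqref{goal}.
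\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backbone} subject to Proposition~\ref{prp:key}]
Take $V=\Zd$, $\ell=\frac{\kappa\epsilon}8\log n$ and $\lambda^2=\ell|S|/p$. The last term in \eqref{key} is at most $n^{-\epsilon/8+o(1)}Z_n$. By the Markov inequality,
\begin{equation}\label{markov}
\sum_x\mP(\Lambda_s^x>\ell)\le\frac{pZ_sZ_{n-1-s}}\ell,\qquad
\sum_{x\in S}\mP\big(|A_s||B_{s+1}^x|>\lambda^2\big)\le\frac{|S|Z_sZ_{n-1-s}}{\lambda^2}.
\end{equation}
Hence $\beta\le2b_{\pc}(n)Z_n/\ell$, which proves \eqref{spread}.

For the two consequences, it suffices to find, for some $\epsilon>0$ and all large $n$ with $b_{\pc}(n)\le\log n$, a set of size at most $n^{2-\epsilon}$ that carries half of $Z_n$.

In case (i), choose $a\in(\frac12,\alpha\wedge1)$ and $t\in(\frac1a,2)$. By \eqref{far}, the interval $[-n^t,n^t]$ is such a set.

In case (ii), L\'evy's continuity theorem shows that a box of radius $O(n^{1/(\alpha\wedge2)}\sqrt{\log n})$ carries half of $Z_n$. Its size is $n^{d/(\alpha\wedge2)+o(1)}$, and $d/(\alpha\wedge2)<2$.
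\end{proof}

We pause to explain where the dimension enters. If only $\ell$ strands run in parallel, then a fraction $e^{-O(\ell)}$ of the layers contain a pivotal bond. This sensitivity can only be produced by large clusters: the layers of the forward and of the backward cluster must both have about $ne^{-O(\ell)}$ vertices. Two such layers contain $n^2e^{-O(\ell)}$ pairs, and these cannot be spread with low multiplicity over the $n^{d/\alpha}$ available positions when $d<2\alpha$. Hence $\ell$ is at least of order $\log n$. Every strand can make a long jump, so the effective jump rate grows by the same factor.

\section{Proof of Proposition~\ref{prp:key}}\label{s:key}
Let $N_s^x$ be the number of occupied bonds from $A_s\times\{s\}$ to $B_{s+1}^x\times\{s+1\}$. For every $s<n$, we have $E_x=\{N_s^x\ge1\}$, and $N_s^x=1$ means that the layer contains an occupied pivotal bond. We write $J_e\le1-\kappa$ for the occupation probability of a bond $e$. In Section~\ref{ss:lower}, we bound the number of pivotal layers from below. In Section~\ref{ss:upper}, we bound it from above and complete the proof.

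\subsection{Lower bound on the number of pivotal layers}\label{ss:lower}
Given $A_s$ and $B_{s+1}^x$, the variable $N_s^x$ is a sum of independent Bernoulli variables with total mean $\Lambda_s^x$. Since $1-J_e\ge e^{-J_e/\kappa}$,
\begin{align*}
\mP(N_s^x=1\mid A_s,B_{s+1}^x)&=\prod_e(1-J_e)\sum_e\frac{J_e}{1-J_e}\\
&\ge e^{-\Lambda_s^x/\kappa}\Lambda_s^x
\ge e^{-\Lambda_s^x/\kappa}\,\mP(N_s^x\ge1\mid A_s,B_{s+1}^x).
\end{align*}
If $|A_s||B_{s+1}^x|\le\lambda^2$, then one of the two factors is at most $\lambda$. Therefore
\begin{equation}\label{lower}
\Phi-\beta\le\frac{e^{\ell/\kappa}}n\sum_{x\in S}\sum_{s=0}^{n-1}\Big(\mP\big(N_s^x=1,\,|A_s|\le\lambda\big)+\mP\big(N_s^x=1,\,|B_{s+1}^x|\le\lambda\big)\Big).
\end{equation}

\subsection{Upper bound on the number of pivotal layers}\label{ss:upper}
\begin{lemma}\label{lmm:entropy}
For any $u\in(0,1]$ and any $x\in V$ with $\mP(E_x)>0$,
\[
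\sum_{s=0}^{n-1}\mP\big(N_s^x=1,\,|A_s|\le\lambda\big)\le\mP(E_x)\bigg(\frac{upn\lambda}\kappa+\frac1u\log\frac1{\mP(E_x)}\bigg).
\]
The same bound holds with $A_s$ replaced by $B_{s+1}^x$.
\end{lemma}

\begin{proof}
Let $X_e=1$ if $e$ is occupied, and $X_e=-J_e/(1-J_e)$ otherwise. Then $X_e\le1$, $\mE[X_e]=0$ and $\mE[X_e^2]\le J_e/\kappa$. Define
\[
W_s=\ind_{\{|A_s|\le\lambda\}}\sum_eX_e,\qquad M=\sum_{s=0}^{n-1}W_s,
\]
where the first sum runs over the bonds from $A_s\times\{s\}$ to $V\times\{s+1\}$. It converges almost surely and in $L^2$.

Condition on all bonds outside the layer between times $s$ and $s+1$. If $e$ does not end in $B_{s+1}^x$, then $X_e$ is independent of $E_x$. If it does, the conditional expectation of $X_e\ind_{E_x}$ is $J_e$ times the probability that all other bonds from $A_s$ to $B_{s+1}^x$ are vacant. This is the probability that $e$ is the only occupied bond between the two sets. Summing over $e$ and $s$, we obtain
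\begin{equation}\label{score}
\mE[M\ind_{E_x}]=\sum_{s=0}^{n-1}\mP\big(N_s^x=1,\,|A_s|\le\lambda\big).
\end{equation}

Since $e^v\le1+v+v^2$ for $v\le1$, we have $\mE[e^{uX_e}]\le e^{u^2J_e/\kappa}$. The set $A_s$ is determined by the bonds before time $s$. Given those bonds, the expectation of $e^{uW_s}$ is therefore at most $e^{u^2p\lambda/\kappa}$. Iterating gives $\mE[e^{uM}]\le e^{u^2pn\lambda/\kappa}$. By Jensen's inequality,
\[
\exp\big(u\,\mE[M\mid E_x]\big)\le\mE[e^{uM}\mid E_x]\le\frac{e^{u^2pn\lambda/\kappa}}{\mP(E_x)}.
\]
Together with \eqref{score}, this is the first claim. The second follows by reversing time and using the bonds that end in $B_{s+1}^x\times\{s+1\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:key}]
Let $H=1+\log(|S|/\Phi)\ge1$. If $H>n\lambda$, then \eqref{key} is trivial. Otherwise, apply Lemma~\ref{lmm:entropy} with $u=\sqrt{H/(n\lambda)}$. By concavity,
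\[
\sum_{x\in S}\mP(E_x)\log\frac1{\mP(E_x)}\le\Phi\log\frac{|S|}\Phi.
\]
Each of the two double sums in \eqref{lower} is thus at most $(1+p/\kappa)\sqrt{n\lambda H}\,\Phi$, and \eqref{key} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{s:sub}
Throughout this section, $p<\pc$. In Sections~\ref{ss:gap} and \ref{ss:limit}, constants may depend on $p$.

\subsection{A renewal equation with a mass gap}\label{ss:gap}
Let $\tau=\inf\{s\ge1:|\xi_s|\le1\}$, and define
\[
f(x,n)=\mP(\tau=n,\ \xi_n=\{x\}),\qquad g(x,n)=\mP(\tau>n,\ x\in\xi_n).
\]
The Markov property gives $\varphi=g+f*\varphi$. With $\hat f(k,z)=\sum_{x,n}f(x,n)e^{ik\cdot x}z^n$, and likewise for $g$ and $\varphi$, this reads
\begin{equation}\label{renewal}
\hat\varphi(k,z)=\frac{\hat g(k,z)}{1-\hat f(k,z)}\qquad(|z|<m).
\end{equation}

\begin{lemma}\label{lmm:gap}
There are $c,C\in(0,\infty)$ such that $f(x,n)+g(x,n)\le Ce^{-cn}\varphi(x,n)$ for all $(x,n)$.
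\end{lemma}

\begin{proof}
Given that a path $\gamma=(\gamma_t)_{t=0}^n$ from the origin is occupied, $\{\tau\ge n\}$ is an increasing event of the other bonds. By Lemma~\ref{lmm:harris}, it suffices to bound its conditional probability by $Ce^{-cn}$, uniformly in $\gamma$.

For $t=0,1,\dots,n-1$ in turn, let $G_t$ be the set of vertices up to time $n$ that are reached from $(\gamma_t,t)$ through vertices outside $\gamma\cup G_0\cup\dots\cup G_{t-1}$. Each step examines new bonds only. Given the earlier steps, $G_t$ therefore reaches time $t+j$ with probability at most $\theta_j$. Hence the heights of the $G_t$ are dominated by independent variables $\zeta_t$ with $\mP(\zeta_t\ge j)=\theta_j$.

If $|\xi_s|\ge2$, then some $G_t$ with $t<s$ reaches time $s$. On $\{\tau\ge n\}$, the intervals $(t,t+\zeta_t]$ thus cover $\{1,\dots,n-1\}$.

The times that are not covered form a renewal process, with renewal sequence $r_s=\prod_{j=1}^s(1-\theta_j)$. Since $\theta_1<1$ and $\theta_j\le m^{-j}$, this sequence converges exponentially fast to a positive limit. Therefore $(1-z)\sum_sr_sz^s$ is analytic and nonzero near $z=1$. It follows that the generating function of the first renewal time, which equals $1-(\sum_sr_sz^s)^{-1}$, extends analytically to $z=1$. By Pringsheim's theorem, its radius of convergence exceeds 1. The first renewal time thus has an exponential tail, as required.
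\end{proof}

\subsection{The limit distribution}\label{ss:limit}
\begin{proof}[Proof of Theorem~\ref{thm:sub}(i)]
By Lemma~\ref{lmm:gap}, $\hat f$ and $\hat g$ converge in a disc of radius larger than $m$, uniformly in $k$. By \eqref{fekete}, $\hat\varphi(0,z)\to\infty$ as $z\uparrow m$, so that $\hat f(0,m)=1$. Since $\sum_xf(x,1)>0$, we may fix $m'>m$ inside that disc such that $m$ is the only zero of $1-\hat f(0,\cdot)$ in $|z|\le m'$. This zero is simple.

For small $k$, Rouch\'e's theorem shows that $1-\hat f(k,\cdot)$ has exactly one zero $z_k$ in $|z|\le m'$, and that $z_k\to m$ as $k\to0$. Applying the residue theorem to \eqref{renewal}, we obtain, uniformly in small $k$,
\begin{equation}\label{residue}
Z_p(k;n)=a_kz_k^{-n}+O\big((m')^{-n}\big),\qquad a_k\underset{k\to0}\longrightarrow a_0=\frac{\hat g(0,m)}{m\,\partial_z\hat f(0,m)}>0.
\end{equation}
In particular, $Z_nm^n\to a_0$, and \eqref{bdef} gives $b_p(n)\to b_p=pma_0$.

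Expanding $\hat f(k,z_k)=1$ around $z=m$, we find that
\[
\frac{z_k}m-1=\frac{1-\hat f(k,m)}{m\,\partial_z\hat f(0,m)}\,(1+o(1)).
\]
In view of \eqref{residue}, the limit \eqref{CS} holds with
\begin{equation}\label{Cp}
C_p=\frac1{m\,\partial_z\hat f(0,m)}\lim_{k\to0}\frac{1-\hat f(k,m)}{1-\hat D(k)},
\end{equation}
provided that the last limit exists.

If $x=y_1+\dots+y_n$, then $1-\cos(k\cdot x)\le n\sum_i(1-\cos(k\cdot y_i))$. Applying this to an occupied path and using \eqref{count}, we get
\begin{equation}\label{cosbd}
\sum_x\big(1-\cos(k\cdot x)\big)\varphi(x,n)\le Cn^2m^{-n}\big(1-\hat D(k)\big).
\end{equation}
We now treat two cases separately.

\smallskip
(a) Let $\alpha>2$. As in \eqref{cosbd}, we have $\sum_x|x|^2\varphi(x,n)\le Cn^2m^{-n}$. By Lemma~\ref{lmm:gap} and the $\Zd$-symmetry, the limit in \eqref{Cp} exists and equals
\[
\frac{\sum_{x,n}|x|^2f(x,n)m^n}{\sum_x|x|^2D(x)}\in(0,\infty).
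\]

\smallskip
(b) Let $\alpha\le2$. By \eqref{pibd} and \eqref{valpha}, for each fixed $n$,
\[
\sum_x\big(1-\cos(k\cdot x)\big)|\pi(x,n)|=o\big(1-\hat D(k)\big)\qquad(k\to0).
\]
By \eqref{lace} and induction on $n$, the limits
\[
\Delta_n=\lim_{k\to0}\frac{Z_p(0;n)-Z_p(k;n)}{1-\hat D(k)}
\]
exist, and the formal power series $\Delta=\sum_n\Delta_nz^n$ satisfies $\Delta=pz\,\hat\pi(0,z)(\hat\varphi(0,z)+\Delta)$. Since $\hat\varphi(0,z)=\hat\pi(0,z)/(1-pz\hat\pi(0,z))$, it follows that $\Delta=pz\,\hat\varphi(0,z)^2$. By \eqref{cosbd} and dominated convergence, for every $z\in(0,m)$,
\begin{equation}\label{Hk}
h_k(z)\equiv\frac1{1-\hat D(k)}\bigg(\frac{1-\hat f(k,z)}{\hat g(k,z)}-\frac{1-\hat f(0,z)}{\hat g(0,z)}\bigg)\underset{k\to0}\longrightarrow pz.
\end{equation}
By Lemma~\ref{lmm:gap}, \eqref{cosbd} and $\hat g(0,m)>0$, the functions $h_k$ are analytic and uniformly bounded in a fixed neighborhood of $m$, for small $k\ne0$. Vitali's theorem therefore extends \eqref{Hk} to $z=m$. The limit in \eqref{Cp} equals $pm\,\hat g(0,m)$, and so $C_p=pma_0=b_p$.
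\end{proof}

\subsection{Divergence of the constant in one dimension}
\begin{proof}[Proof of Theorem~\ref{thm:sub}(ii)]
Let $T=1/\log m_p$. By \eqref{mp}, $T\ge c/(\pc-p)$ near $\pc$, so it suffices to prove that $b_p\ge c\log T$ for large $T$. From now on, constants do not depend on $p\in[\pc/2,\pc)$.

Fix $a\in(\frac12,\alpha\wedge1)$ and $\nu\in(\frac1a,2)$, and set
\[
w=\lceil2T\log T\rceil,\qquad R=T^\nu,\qquad\lambda=T^{(2+\nu)/4},\qquad\ell=\frac{\kappa(2-\nu)}{16}\log T.
\]
We apply Proposition~\ref{prp:key} with $V=\mZ$ and $S=Q_{n^3}$, and let $n\to\infty$ with $p$ fixed. By \eqref{far}, $\Phi/Z_n\to1$, and hence $n^{-1}\log(|S|/\Phi)\to1/T$. Therefore
\begin{equation}\label{bulk}
\liminf_{n\to\infty}\frac\beta{Z_n}\ge1-Ce^{\ell/\kappa}\sqrt{\lambda/T}=1-CT^{-(2-\nu)/16}.
\end{equation}

Next, we bound $\beta$ from above. By the first inequality in \eqref{markov}, the event $\{\Lambda_s^x>\ell\}$ contributes at most $b_p(n)/\ell$ to $\beta/Z_n$. To treat the other event, fix $s$ with $4w\le s\le n-4w$.

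Given a path $\gamma$ from $(o,0)$ to $(x,n)$, an \emph{offshoot at $t$} is an occupied path that starts or ends at $(\gamma_t,t)$ and has no other vertex on $\gamma$. Let $j(t)=w\vee\lceil|t-s|/2\rceil$, and let $F_\gamma$ be the event that, for some $t$, there is an offshoot at $t$ of length at least $j(t)$. By \eqref{fekete} and the symmetry of $D$,
\[
\mP(F_\gamma)\le2\sum_tm^{-j(t)}\le C(w+T)m^{-w}\le\frac{C\log T}T.
\]
Lemma~\ref{lmm:harris} then gives
\begin{equation}\label{bad1}
\sum_x\mP(E_x\cap F_{\gamma^*})\le\frac{C\log T}T\,Z_n.
\end{equation}
Let $\Gamma^x$ be the total spatial length of the backbone bonds for $(x,n)$ between times $s-4w$ and $s+4w$. By \eqref{count} and \eqref{trunc},
\begin{equation}\label{bad2}
\sum_x\mP(E_x,\ \Gamma^x>R)\le CR^{-a}\sum_{t=s-4w}^{s+4w-1}pZ_tZ_{n-1-t}.
\end{equation}

We now introduce a reference point for each of the two clusters. When $A_s$ and $B_{s+1}^x$ are nonempty, put
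\begin{align*}
y_-&=\min\big\{y:(o,0)\to(y,s-w)\to\mZ\times\{s\}\big\},\\
y_+^x&=\min\big\{y:\mZ\times\{s+1\}\to(y,s+1+w)\to(x,n)\big\}.
\end{align*}
We claim that, on $E_x\setminus F_{\gamma^*}$, both points lie within distance $\Gamma^x$ of $\gamma_s^*$.

For $y_-$, this is clear if $y_-=\gamma^*_{s-w}$. Otherwise, take an occupied path from $(o,0)$ through $(y_-,s-w)$ to time $s$, and let $t$ be the last time before $s-w$ at which it meets $\gamma^*$. The path must return to $\gamma^*$ by time $s$, since it would otherwise contain an offshoot at $t$ of length $s-t\ge j(t)$. Its part from $(\gamma_t^*,t)$ to $(y_-,s-w)$ therefore consists of backbone bonds. This part is itself an offshoot, so $s-w-t<j(t)$, which forces $s-t<2w$. Thus $y_-$ and $\gamma_s^*$ are joined to $\gamma_t^*$ by bond-disjoint paths whose bonds are all counted in $\Gamma^x$. The argument for $y_+^x$ is the same with time reversed, and gives $t-s\le2w+1$. This proves the claim.

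The pair $(A_s,y_-)$ is independent of $(B_{s+1}^x,y_+^x)$, and the latter has the law of $(x+B_{s+1}^o,\,x+y_+^o)$. It follows that
\begin{align}
\sum_x\mP\big(|y_+^x-y_-|\le2R,\ |A_s||B_{s+1}^x|>\lambda^2\big)
&\le(4R+1)\,\mP\big(|A_s||B_{s+1}^o|>\lambda^2\big)\nonumber\\
&\le\frac{5R}{\lambda^2}Z_sZ_{n-1-s}.\label{bad3}
\end{align}

By the claim, the sum of \eqref{bad1}, \eqref{bad2} and \eqref{bad3} bounds $\sum_x\mP(E_x,\,|A_s||B_{s+1}^x|>\lambda^2)$. By \eqref{residue}, $pZ_tZ_{n-1-t}/Z_n\to b_p$ as $t$ and $n-t$ tend to infinity. The $O(w)$ excluded values of $s$ are negligible as $n\to\infty$. Hence
\[
\limsup_{n\to\infty}\frac\beta{Z_n}\le b_p\bigg(\frac1\ell+\frac{Cw}{R^a}+\frac{CR}{\lambda^2}\bigg)+\frac{C\log T}T.
\]
Here $wR^{-a}=O(T^{1-a\nu}\log T)$ and $R/\lambda^2=T^{-(2-\nu)/2}$ are both $o(1/\ell)$. Comparison with \eqref{bulk} gives $b_p\ge\ell/2$ for large $T$. Since $C_p=b_p$, the proof of Theorem~\ref{thm:sub} is complete.
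\end{proof}

\end{document}
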